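\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newcommand{\Pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fo}{\mathcal{F}_{obs}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{A simple proof of the alternative between positivity and
regularity in the temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of L\"offelholz, Morchio and Strocchi, a vacuum of quantum
electrodynamics in the temporal gauge is either positive and non
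regular, with an operator Gauss law and no momentum operator, or
indefinite, with a two point function of K\"all\'en--Lehmann type which
violates the relativistic spectral condition. An elementary proof is
given. In the positive case, the Gauss law is obtained by boosting the
Amp\`ere law, with no use of irreducibility, cluster property or
spectral condition. In the indefinite case, the subtraction of one local
solution reduces the problem to the absence of spherically symmetric
axial vector fields. In the free case, the positive ground states are
shown to be unique only up to a static background.
\end{abstract}

\section{Introduction}

In the temporal gauge, $A_0=0$, the Gauss law is not an equation of
motion. The Gauss operator generates the residual gauge transformations,
so it cannot annihilate the vacuum if the correlation functions of the
potential exist. Any quantization in this gauge must therefore give up
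one of the usual properties of a quantum field theory.

The possibilities were determined by L\"offelholz, Morchio and Strocchi
\cite{LMS}. Their main theorem, Propositions 3.1 and 3.5 of that paper,
holds with or without interaction. It says that a positive extension of
the vacuum of the observables is gauge invariant, is defined only on
exponentials of the potential, and has discontinuous space translations.
An extension to the potential itself is indefinite, and locality and
invariance fix its two point function up to a polynomial and a static
gauge term.

The link between constraints and non regular states is older
\cite{GH,AMS}, and the quantum mechanical prototype is treated in
\cite{LMS2}. The theorem is reviewed in \cite{S}. A short derivation of
non regularity, valid also for non abelian fields, is given in
\cite[Sect.~2]{MS}, where however the Gauss law on the vacuum is a
hypothesis.

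The purpose of this note is to prove the whole theorem by simpler means.
There are two changes.

The first concerns the Gauss law. In \cite{LMS} the exponentiated Gauss
operators are observed to be central among the observables. The cluster
property and an irreducibility theorem for Wightman fields \cite{SW}
then make the vacuum an eigenvector. The eigenvalues are carried through
the argument, and are finally fixed by Lorentz invariance. We show that
Lorentz covariance alone does all of this, in one line: the Gauss
operator is the time component of a four-vector whose space components
vanish. That four-vector is familiar (see e.g.\ \cite{BS}), and the
inference is the ``zero component lemma'' of special relativity
\cite{Ri}. The conclusions then follow from one selection rule, as in
\cite{GH,LMS,MS}.

The second concerns the two point function. In \cite{LMS} it is
decomposed into invariant scalar distributions, the ambiguity of the
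decomposition is followed through a pair of differential equations, and
a non local integration constant is determined from the commutator. We
keep from \cite{LMS} the use of the curl and of locality, but we do not
decompose or solve for the two point function. We check that the
expected answer is local and subtract it. The remainder no longer
involves the spectral measure, and a reflection argument identifies it.
This also covers spectral measures for which the formula of \cite{LMS}
diverges.

Section 2 fixes the setting and Section 3 contains the complete proof.
Section 4, which is not needed for the theorem, treats the accompanying
uniqueness statement for the free field. That statement requires a
correction, because of constant magnetic fields. The further results of
\cite{LMS} on $\theta$-vacua, modular structure and functional integrals
are not discussed.

\section{Algebraic structure}

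The framework is that of \cite[Sect.~2]{LMS}. The metric is $(+,-,-,-)$,
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $E=\partial_tA$ and
$B=\curl A$. The {\em field algebra} $\F$ is the polynomial $*$-algebra
generated by $A_i$, the conserved current $j_\mu$ and the charged fields
$\psi,\bar\psi$, smeared with Schwartz functions. In terms of
$G_\nu\equiv\partial^\mu F_{\mu\nu}-j_\nu$, the equations of motion of
the potential (the Amp\`ere law) are
\begin{equation}\label{ampere}
G_i=0,\qquad i=1,2,3 .
\end{equation}
The remaining component is the {\em Gauss operator}
$G\equiv G_0=\dv E-j_0$. It is time independent by current conservation,
so that $G(g)$ is defined for real $g\in\Sch(\R^3)$.

For a real vector test function $f$ put $q_f(\x)=\int dt\,\dv f(t,\x)$.
If fields at sharp time are used, $q_f=\dv f$. The basic commutator is
\begin{equation}\label{ccr}
[A(f),G(g)]=i\,(g,q_f),
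\end{equation}
with $(\cdot,\cdot)$ the scalar product of $L^2(\R^3)$. The time
independent gauge transformations act on the fields, and on the unitary
exponentials $e^{iA(f)}$, by
\begin{equation}\label{gauge}
\begin{gathered}
\gamma^\Lambda(A(f))=A(f)-(\Lambda,q_f),\qquad
\gamma^\Lambda(\psi(u))=\psi(e^{i\Lambda}u),\\
\gamma^\Lambda(e^{iA(f)})=e^{-i(\Lambda,q_f)}\,e^{iA(f)} .
\end{gathered}
\end{equation}
They are called {\em small} if $\Lambda\in\Sch(\R^3)$ and {\em large} if
$\Lambda$ is linear in $\x$. Their fixed points form the {\em observable
algebra} $\Fo$, which contains $F_{\mu\nu}$ and $j_\mu$. The small
transformations are implemented by $V(g)=e^{iG(g)}$:
\begin{equation}\label{inner}
\gamma^g(X)=V(g)^*\,X\,V(g).
\end{equation}
As in \cite{LMS}, whenever exponentials are considered the $V(g)$ are
counted among the observables, and in the vacuum representation they are
the exponentials of the operators $G(g)$. The {\em longitudinal Weyl
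operators} $W_l(h,g)=\exp i[A(\nabla h)+G(g)]$ equal
$e^{iA(\nabla h)}V(g)$ up to a phase.

\section{States and representations}

A {\em state} is a normalized hermitean linear functional $\Omega$, not
necessarily positive. Its GNS representation and cyclic vector are
denoted by $\pi_\Omega$ and $\Psi_\Omega$. Expectations are tempered in
the test functions of the fields, but no continuity is required in the
arguments of exponentials.

Large gauge transformations are limits of small ones. Let $\Lambda$ be
linear and $\Lambda_R(\x)=\Lambda(\x)\,\phi(\x/R)$, with
$\phi\in C_c^\infty$ equal to one near the origin. Then
$(\Lambda_R,q_f)\to(\Lambda,q_f)$ and $e^{i\Lambda_R}u\to e^{i\Lambda}u$
in $\Sch$. By \eqref{gauge}, for any polynomial $X$ in observables,
fields and exponentials,
\begin{equation}\label{large}
\Omega(\gamma^\Lambda(X))=\lim_{R\to\infty}\Omega(\gamma^{\Lambda_R}(X)).
\end{equation}

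\subsection{Positive representations}

Only one property of a positive {\em vacuum state} $\omega$ on $\Fo$ is
used here: in $\pi_\omega$ the Lorentz group is unitarily represented,
with $F_{\mu\nu}$ transforming as a tensor and $j_\mu$ as a vector.

\begin{Proposition}\label{pos}
Let $\omega$ be a positive vacuum state on $\Fo$.

\noindent i) $\omega$ has no positive extension to $\F$. Moreover, no
state $\Omega$ on $\F$ satisfies $G(g)\Psi_\Omega=0$ with $g\neq0$.

Let $\Omega$ be a positive extension of $\omega$ to an algebra containing
the longitudinal Weyl operators. Then

\noindent ii) $\Omega$ is non regular, with
\begin{equation}\label{nonreg}
\Omega(W_l(0,g))=\omega(W_l(0,g))=1,\qquad
\Omega(W_l(h,g))=0\ \ \mbox{if } h\neq0
\end{equation}
(for $h$ depending on time, the condition reads $\int dt\,h\neq0$);

\noindent iii) the space translations have no strongly continuous
unitary implementation in $\pi_\Omega$, so that there is no momentum
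operator;

\noindent iv) $G(g)\Psi_\Omega=0$ for all $g$, and $\Omega$ is invariant
under small and large gauge transformations.
\end{Proposition}

\Pf The field $\pi_\omega(G_\nu)$ is a four-vector. A boost of rapidity
$s\neq0$ turns the equation $\pi_\omega(G_1)=0$ into
$\cosh s\;\pi_\omega(G_1)+\sinh s\;\pi_\omega(G_0)=0$. Hence
\begin{equation}\label{boost}
\pi_\omega(G)=0,\qquad \pi_\omega(V(g))=1 .
\end{equation}
In any positive extension, therefore,
$\|G(g)\Psi_\Omega\|^2=\omega(G(g)^2)=0$, and in the same way
$V(g)\Psi_\Omega=\Psi_\Omega$.

i) If $G(g)\Psi_\Omega=0$ for a state on $\F$, the expectation of
\eqref{ccr} gives $(g,q_f)=0$ for all $f$. The choice $q_f=\Delta g$
gives $g=0$.

iv) Since $V(g)\Psi_\Omega=\Psi_\Omega$, eq.~\eqref{inner} gives
$\Omega\circ\gamma^g=\Omega$, and \eqref{large} extends this to large
transformations. In particular, for $0\neq q\in\Sch(\R^3)$,
\begin{equation}\label{rule}
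\gamma^g(X)=e^{-i(g,q)}X\ \mbox{ for all } g
\quad\Longrightarrow\quad \Omega(X)=0 .
\end{equation}

ii) The first equation is \eqref{boost}. The second is \eqref{rule} with
$q=q_{\nabla h}$, which is the Laplacian of a non zero Schwartz
function. Thus $s\mapsto\Omega(W_l(sh,0))$ is discontinuous at $s=0$.

iii) With $h$ and $q$ as in ii), let $X=W_l(h,0)$ and let $X_\x$ be its
translate. A non zero Schwartz function has no periods, so for
$\x\neq0$ the rule \eqref{rule} applies to $X^*X_\x$, with
$q(\cdot-\x)-q$. Thus $\Omega(X^*X_\x)$ is $1$ at $\x=0$ and $0$
elsewhere. If strongly continuous implementers $U(\x)$ existed, it would
equal the continuous function
$(X\Psi_\Omega,U(\x)XU(\x)^*\Psi_\Omega)$. \eop

There is no conflict between \eqref{boost} and \eqref{ccr}, since the
boost is performed in the representation of the observables. For an
indefinite extension, \eqref{boost} says that the Gauss law holds in
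matrix elements between vectors of $\Fo\Psi_\Omega$.

Lorentz invariance enters the proof in \cite{LMS} only at the end, and
what is obtained there without it is also easily recovered. The vector
$G(g)\Psi_\omega$ has zero energy, hence zero momentum by the spectral
condition, and so it equals $c(g)\Psi_\omega$ if the vacuum is unique.
The above proof then applies to $G(g)-c(g)$.

\subsection{Indefinite representations}

We first isolate the only use of rotations and parity.

\begin{Lemma}\label{lem}
Let $T_{ij}$ be an $O(3)$ covariant tensor of tempered distributions on
$\R^3$ with vanishing double curl,
$\epsilon_{ikl}\,\epsilon_{jmn}\,\partial_k\partial_mT_{ln}=0$. Then
$T_{ij}=\partial_i\partial_ja$, with $a$ tempered and $O(3)$ invariant.
\end{Lemma}

\Pf A covariant axial vector, $v(R\x)=(\det R)\,R\,v(\x)$, vanishes.
Indeed, by convolution with radial test functions we may take $v$
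continuous, and a reflection fixing both $\x$ and $\mathbf n$ gives
$\mathbf n\cdot v(\x)=-\mathbf n\cdot v(\x)$.

We use the Poincar\'e lemma: a curl free vector distribution on $\R^3$
is a gradient, and the primitive is tempered if the vector is
\cite{Sc}. Averaging over $O(3)$ makes the primitive of a covariant
field covariant. By hypothesis $\epsilon_{ikl}\partial_kT_{ln}$ is curl
free in the index $n$. It therefore equals $\partial_nv_i$, with $v$ a
covariant axial vector, and so it vanishes. Hence
$T_{ln}=\partial_lu_n$, with $u$ a covariant vector. Since $\curl u$ is
axial, it vanishes too, and $u=\nabla a$. \eop

Write $y=(t,\y)$ and $\eps=(\kk^2+m^2)^{1/2}$, and let a hat denote the
Fourier transform in $\y$, normalized by $\hat\delta=1$. As in
\cite{LMS}, the result is expressed through the K\"all\'en--Lehmann
measure $\rho$ \cite{KL} of the Wightman field $F_{\mu\nu}$. This is the
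positive, polynomially bounded measure on $[0,\infty)$ for which
\begin{equation}\label{EB}
\begin{aligned}
\langle E_i(x)E_j(x+y)\rangle&=
(\partial_i\partial_j-\delta_{ij}\partial_t^2)\,D(y),\\
\langle B_i(x)B_j(x+y)\rangle&=
(\partial_i\partial_j-\delta_{ij}\Delta)\,D(y),
\end{aligned}
\qquad
\hat D=\int d\rho(m^2)\,\frac{e^{i\eps t}}{2\eps}.
\end{equation}
It is understood that $\rho\neq0$, as the canonical commutator of $E$
with $B$ requires.

Let $N\geq0$ be the least integer with
$\int d\rho\,(1+m^2)^{-N-1}<\infty$, put $r=(1-\kk^2)/(1+m^2)$, and
define
\begin{equation}\label{w0}
\hat w^0_{ij}(t,\kk)=\int d\rho(m^2)\left[
\Big(\delta_{ij}-\frac{k_ik_j}{\eps^2}\Big)\frac{e^{i\eps t}}{2\eps}
+\frac{it}{2}\,\frac{k_ik_j}{\eps^2}\,r^N\right].
\end{equation}
This is a tempered distribution. The first term is $\hat D$ with a
bounded factor inserted, and the second converges because
$\kk^2/\eps^2\leq(1+\kk^2)/(1+m^2)$. The formula of \cite{LMS} is
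meaningful exactly when $N=0$, in which case the factor $r^N$ is absent.

\begin{Proposition}\label{indef}
Let $\Omega$ be a state on the local field algebra $\F$. Assume that it
is invariant under space time translations, rotations and parity, and
that it satisfies the Wightman axioms on $\Fo$. Put
$w_{ij}(y)=\Omega(A_i(x)A_j(x+y))$. Then

\noindent i) there are a polynomial $P$ and a rotationally invariant
distribution $a$ such that
\begin{equation}\label{KL}
w_{ij}(y)=w^0_{ij}(y)
+\tfrac{i}{2}\,t\,\partial_i\partial_jP(\Delta)\delta(\y)
+\partial_i\partial_ja(\y);
\end{equation}

\noindent ii) a time independent operator gauge transformation removes
the last term;

\noindent iii) $w$ has positive energy spectrum, but it violates both the
relativistic spectral condition and positivity;

\noindent iv) for $N=0$, equal time commutators which are canonical up to
renormalization constants force $P$ to be constant. In the free case,
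after the removal of $a$,
\begin{equation}\label{free}
\hat w_{ij}(t,\kk)=\Big(\delta_{ij}-\frac{k_ik_j}{\kk^2}\Big)
\frac{e^{i|\kk|t}}{2|\kk|}+\frac{it}{2}\,\frac{k_ik_j}{\kk^2}.
\end{equation}
\end{Proposition}

\Pf i) We first check that $w^0$ is local. The contribution of the mass
$m$ to the commutator $w^0_{ij}(y)-w^0_{ji}(-y)$ has Fourier transform
\begin{equation}\label{comm}
i\delta_{ij}\,\frac{\sin\eps t}{\eps}
+ik_ik_j\int_0^t ds\,(t-s)\,\frac{\sin\eps s}{\eps}
-it\,k_ik_j\,\frac{1-r^N}{\eps^2}.
\end{equation}
Here $\eps^{-1}\sin\eps t$ is the transform of the free commutator
function, which vanishes for $|\y|>|t|$. The last term is a polynomial
in $\kk$, since $1-r=\eps^2/(1+m^2)$. Thus all three terms vanish at
spacelike $y$.

The two point functions of $E$ and $B$ are obtained from $w$ by applying
$-\partial_t^2$ and minus the double curl. These operations give
\eqref{EB} also when applied to $w^0$, because the first kills the term
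linear in $t$ and the second kills all multiples of $k_ik_j$. Hence both
annihilate $w-w^0$. This difference is therefore affine in $t$, and
Lemma~\ref{lem} applies to its two coefficients:
\[
w_{ij}-w^0_{ij}=\partial_i\partial_j
\big(a(\y)+\tfrac i2\,t\,b(\y)\big).
\]
The distributions $a$ and $b$ are invariant, and by hermiticity they may
be taken real.

The commutator of the difference is $it\,\partial_i\partial_jb(\y)$, and
it vanishes for $|\y|>|t|$. So $b$ is affine on $\R^3\setminus\{0\}$,
hence constant there by invariance, and we may take the constant to be
zero. Then $b$ is supported at the origin, $\hat b$ is an invariant
polynomial, and $b=P(\Delta)\delta$.

ii) Adjoin a time independent hermitean field $\varphi(\x)$, commuting
with itself and with $\F$. Take the product of $\Omega$ with the centered
Gaussian state, in general indefinite, whose covariance is the real
symmetric kernel $a(\x-\x')$. The field $A+\nabla\varphi$ has the same
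field strengths and commutators as $A$, and its two point function is
$w_{ij}-\partial_i\partial_ja$.

iii) The oscillating term of \eqref{w0} has its spectrum in the forward
cone. All other terms of \eqref{KL} have their spectrum in the plane
$k_0=0$, so the energy is positive. The term linear in $t$ has transform
$\frac i2\,t\,k_ik_j\,\beta(\kk^2)$, where
\[
\beta(u)=(1-u)^N\,\Sigma(u)-P(-u),\qquad
\Sigma(u)=\int\frac{d\rho(m^2)}{(1+m^2)^N\,(u+m^2)} .
\]
For $u>0$ the function $\Sigma$ is continuous and strictly positive, and
it tends to zero at infinity. If $\beta$ vanished identically there,
$\Sigma$ would be a rational function without poles, i.e.\ a polynomial,
which is impossible. The term linear in $t$ thus contributes a non zero
multiple of $\delta'(k_0)$ at some $\kk\neq0$, outside the cone.

For the same reason some smeared correlations
$\Omega(A(f)\,\alpha_t(A(f')))$, with $\alpha_t$ the time translations,
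grow linearly in $t$; the other terms are bounded. If $w$ were positive,
the Schwarz inequality and time invariance would keep them bounded.

iv) Differentiate the commutator at $t=0$. For $N=0$ the last term of
\eqref{comm} is absent. The second contributes
$ik_ik_j\int d\rho\,(1-\cos\eps t)/\eps^2$, which tends to zero by
dominated convergence. At equal times, therefore,
\begin{equation}\label{et}
\Omega([A_i(\x),E_j(\x+\y)])=
i\Big(\delta_{ij}\int d\rho+\partial_i\partial_jP(\Delta)\Big)\delta(\y).
\end{equation}
If the renormalization constant $\int d\rho$ is infinite, this is to be
read for $i\neq j$, which is all we need. A commutator proportional to
$\delta_{ij}\delta(\y)$ requires $P=0$. If one also admits a term
$iZ\,\partial_i\partial_j\delta(\y)$, then $P$ is the constant $Z$ of
\cite{LMS}. In the free case $\Box B=0$ concentrates $\rho$ at $m=0$,
and the canonical commutator gives $\int d\rho=1$ and $P=0$. This is
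\eqref{free}. \eop

Statement ii) concerns the two point function of the potential. The
accompanying multiplication of $\psi$ by a Wick exponential of
$\varphi$, written formally in \cite{LMS}, does not affect it.

Propositions \ref{pos} and \ref{indef} contain Propositions 3.1 and 3.5
of \cite{LMS}, and the proof of the theorem is complete.

\section{Ground states of the free field}

Without interaction, the assumption of a relativistic vacuum on the
observables can be replaced by conditions on the time evolution alone
\cite[Props.~3.2, 3.3]{LMS}. For the polynomial algebra this is
immediate, as noted there. Since
$\alpha_t(A(\nabla h))=A(\nabla h)-t\,G(h)$, the invariance of
$\Omega(A(\nabla h)^2)$ gives $\Omega(G(h)^2)=0$, and positivity is
excluded as in Proposition \ref{pos}~i).

For the Weyl algebra, let $v=(f,g)$ be a pair of real vector test
functions on $\R^3$ and $W(v)=\exp i[A(f)+E(g)]$, so that
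\[
W(v)W(v')=e^{-i\sigma(v,v')/2}\,W(v+v'),\qquad
\sigma(v,v')=(f,g')-(g,f').
\]
Split the test functions into longitudinal and transverse parts, and put
$Kv=(2p)^{-1/2}(f^{tr}+ip\,g^{tr})\in L^2$, with $p=\sqrt{-\Delta}$. The
transverse part of $\sigma$ is $2\,{\rm Im}\,(Kv,Kv')$. The free
evolution $\alpha_t(W(v))=W(v_t)$ is given by
\[
Kv_t=e^{ipt}Kv,\qquad f^l_t=f^l,\qquad g^l_t=g^l+tf^l .
\]
A {\em ground state} is a positive, time invariant state for which the
functions $t\mapsto\Omega(X\alpha_t(Y))$ are continuous with spectrum in
$[0,\infty)$. Here the spectrum of $e^{i\nu t}$ is $\{\nu\}$.

In \cite{LMS} it is stated that the only ground state is the standard
one, which equals $e^{-\|Kv\|^2/2}$ on $W(v)$ if $\dv f=0$ and vanishes
otherwise. This needs a further hypothesis. The potential
$\frac12\mathbf b\times\x$ of a constant magnetic field is a static
solution of the free equations. The shift
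$A\to A+\frac12\mathbf b\times\x$ is therefore an automorphism commuting
with $\alpha_t$, and it maps ground states to ground states. But it
multiplies the expectation of $W(\curl u,0)$ by
$\exp(i\,\mathbf b\cdot\!\int u)$.

Static backgrounds are the only obstruction. The proof below adapts the
analyticity argument used for regular ground states of linear fields,
where similar classical factors occur \cite{We,Rk}. The rescaling step
is taken from \cite{LMS}.

\begin{Proposition}
Every ground state $\Omega$ satisfies $V(h)\Psi_\Omega=\Psi_\Omega$ for
all $h$. It obeys $\Omega(W(f,g+\nabla h))=\Omega(W(f,g))$, and
$\Omega(W(f,g))=0$ if $\dv f\neq0$. If $\dv f=0$, then
\begin{equation}\label{fock}
\Omega(W(v))=e^{-\|Kv\|^2/2}\lim_{n\to\infty}\Omega(W(\bar v_n)),
\qquad \bar v_n=\frac1n\sum_{t=1}^n v_t .
\end{equation}
Thus $\Omega$ is the standard state exactly when the time averages of the
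observable fields vanish, in the sense that these limits equal one.
\end{Proposition}

\Pf Put $\chi(v)=e^{\|Kv\|^2/2}\,\Omega(W(v))$. For $u=(f',g')$ and
$v=(f,g)$, let $\mu(t)=(Ku,e^{ipt}Kv)$ and $\lambda=(f'^{\,l},f^l)$. The
Weyl relations give, with a constant $C\neq0$,
\begin{align*}
\Omega(W(u)W(v_t))&=C\,e^{-\mu(t)-i\lambda t/2}\,\chi(u+v_t),\\
\Omega(W(v_t)W(u))&=\bar C\,e^{-\overline{\mu(t)}+i\lambda t/2}\,
\chi(u+v_t).
\end{align*}
The first function has spectrum in $[0,\infty)$ and, by hermiticity, the
second in $(-\infty,0]$. Multiplication by $e^{\mu}$, respectively
$e^{\bar\mu}$, preserves this, because $e^\mu$ is the Fourier transform
of a finite measure on $[0,\infty)$. Hence the bounded continuous
function $t\mapsto\chi(u+v_t)$ has its spectrum in
\begin{equation}\label{band}
\{\nu:\ \lambda/2\leq\nu\leq-\lambda/2\}.
\end{equation}
Recall that such a function is constant if its spectrum lies in $\{0\}$.

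Take $v=-u=s\,(\nabla h,0)$ with $s>0$. Then
$\chi(u+v_t)=\Omega(V(-sth))$, and by \eqref{band} the spectrum of
$t\mapsto\Omega(V(th))$ lies in $|\nu|\leq s\|\nabla h\|^2/2$. Since $s$
is arbitrary, $\Omega(V(h))=1$, i.e.\ $V(h)\Psi_\Omega=\Psi_\Omega$. The
rule \eqref{rule} then gives $\Omega(W(f,g))=0$ for $\dv f\neq0$. For
$\dv f=0$ one has $W(f,g+\nabla h)=W(f,g)V(-h)$, so that $\nabla h$
drops out of the expectation.

Finally, if $\dv f=0$ then $\lambda=0$, and $\chi(u+v_t)=\chi(u+v)$ for
all $u$. Applying this $n$ times to $v/n$ gives
$\chi(v)=\chi(\bar v_n)$. Since $\|K\bar v_n\|\to0$ by dominated
convergence in momentum space, \eqref{fock} follows. \eop

\begin{thebibliography}{99}

\bibitem{LMS} J. L\"offelholz, G. Morchio and F. Strocchi, Mathematical
structure of the temporal gauge in quantum electrodynamics, J. Math.
Phys. {\bf 44}, 5095 (2003); arXiv:math-ph/0212039. The numbering
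follows the arXiv version.

\bibitem{GH} H. Grundling and C. A. Hurst, A note on regular states and
supplementary conditions, Lett. Math. Phys. {\bf 15}, 205 (1988).

\bibitem{AMS} F. Acerbi, G. Morchio and F. Strocchi, Infrared singular
fields and nonregular representations of canonical commutation relation
algebras, J. Math. Phys. {\bf 34}, 899 (1993).

\bibitem{LMS2} J. L\"offelholz, G. Morchio and F. Strocchi, Ground state
and functional integral representations of the CCR algebra with free
evolution, arXiv:math-ph/0212037.

\bibitem{S} F. Strocchi, Relativistic quantum mechanics and field
theory, arXiv:hep-th/0401143, Sect.~4.3.

\bibitem{MS} G. Morchio and F. Strocchi, Chiral symmetry breaking and
$\theta$ vacuum structure in QCD, arXiv:0907.2522.

\bibitem{SW} R. F. Streater and A. S. Wightman, {\em PCT, Spin and
Statistics, and All That}, Benjamin, 1964.

\bibitem{BS} B. Bucciotti and F. Strocchi, A note on Gauss operators and
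quantizations of Yang-Mills theories, arXiv:2310.01492.

\bibitem{Ri} W. Rindler, {\em Introduction to Special Relativity}, 2nd
ed., Oxford University Press, 1991.

\bibitem{Sc} L. Schwartz, {\em Th\'eorie des distributions}, Hermann,
1966, Chaps.~II and VII.

\bibitem{KL} G. K\"all\'en, Helv. Phys. Acta {\bf 25}, 417 (1952);
H. Lehmann, Nuovo Cimento {\bf 11}, 342 (1954).

\bibitem{We} M. Weinless, Existence and uniqueness of the vacuum for
linear quantized fields, J. Funct. Anal. {\bf 4}, 350 (1969).

\bibitem{Rk} A. Rieckers, The regular ground states of the linear boson
field in terms of soft modes, Publ. Res. Inst. Math. Sci. {\bf 56}, 137
(2020).

\end{thebibliography}
\end{document}
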